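\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The And\^o property of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A completely positive contraction of a $C^*$-algebra $A$ can always be
dilated to an endomorphism of a larger $C^*$-algebra having $A$ as a corner.
We ask for which $A$ every two commuting completely positive contractions
can be dilated to commuting endomorphisms. For normal maps of von Neumann
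algebras this is a theorem of Bhat and Solel.

We show that it holds for every monotone complete $C^*$-algebra, with no
normality assumption on the maps, and that it is false in general. Among
separable $C^*$-algebras it holds precisely for the algebras of compact
operators and the algebra of convergent sequences. Among unital
$C^*$-algebras with trivial center acting on a separable Hilbert space, it
holds precisely for those isomorphic to von Neumann factors.
\end{abstract}
\maketitle

\section{Commuting pairs}

An irreversible quantum evolution in discrete time is described by a
completely positive contraction of a $C^*$-algebra $A$ of observables. One
accounts for the irreversibility by exhibiting $A$ as a corner of a larger
system whose evolution is multiplicative, and this is possible for every $A$
\cite{Bha99,BS00,Arv02}. When there are two commuting evolutions, one would
like a single larger system that accounts for both. For contractions on a
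Hilbert space, that is what And\^o's theorem provides \cite{And63}. For
normal completely positive maps of von Neumann algebras it is provided by
the theorems of Bhat \cite{Bha98} and Solel \cite{Sol06}. Their proofs depend
on orthogonal complements, which Hilbert $C^*$-modules generally lack, and
they leave the case of $C^*$-algebras open.

In this paper we show that the $C^*$-algebraic And\^o theorem is false, and
we determine, in two large classes, exactly which algebras satisfy it. By a
{\it commuting pair} on $A$ we mean two completely positive contractions
$\phi,\psi: A\to A$ with $\phi\psi=\psi\phi$.

\begin{defn}\label{dilDef}
A dilation of a commuting pair $(\phi,\psi)$ consists of a $C^*$-algebra
$B\supseteq A$, commuting $*$-endomorphisms $\alpha,\beta$ of $B$, and a
projection $p$ in the multiplier algebra of $B$, such that $A=pBp$ and the
map $E(x)=pxp$ satisfies
\begin{equation}\label{equiv}
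E\circ\alpha=\phi\circ E,\qquad E\circ\beta=\psi\circ E.
\end{equation}
We say that $A$ has the {\it And\^o property} if every commuting pair on $A$
has a dilation.
\end{defn}

In a dilation one has $E(\alpha^m\beta^n(a))=\phi^m\psi^n(a)$ for $a\in A$.
If $A$, $\phi$ and $\psi$ are unital, this apparently weaker condition is
equivalent to (\ref{equiv}), because it forces $\alpha(p)\geq p$ and
$\beta(p)\geq p$.

Our negative results apply to a wider class of objects. A {\it relaxed
dilation} consists of commuting $*$-endomorphisms $\alpha,\beta$ of a
$C^*$-algebra $B\supseteq A$, together with an arbitrary conditional
expectation $E:B\to A$ that satisfies (\ref{equiv}). Here $A$ need not be a
corner of $B$.

Recall that $A$ is {\it monotone complete} if every bounded increasing net
of self-adjoint elements has a least upper bound. Such algebras are unital,
and they include all von Neumann algebras and all injective $C^*$-algebras.

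\begin{thm}\label{mcThm}
Every monotone complete $C^*$-algebra has the And\^o property.
\end{thm}

The maps are not required to be normal, so this goes beyond the known
results even for $\ell^\infty$ and $\mathcal B(H)$. For separable algebras
the answer is almost always negative. We write $c$ for the algebra of
convergent sequences.

\begin{thm}\label{sepThm}
A separable $C^*$-algebra $A$ has the And\^o property if and only if it is
isomorphic to a $C^*$-algebra of compact operators or to $c$. In every other
case there is a commuting pair on $A$, unital if $A$ is unital, that has no
relaxed dilation.
\end{thm}

Thus $c$ is the only infinite dimensional separable unital $C^*$-algebra
with the And\^o property. The property fails for $c\oplus c$, for $C[0,1]$,
for the CAR algebra and for the Cuntz algebras.

Finally, Theorem \ref{mcThm} has a partial converse. Following Pedersen
\cite{Ped86}, $A$ is called an {\it $SAW^*$-algebra} if for all positive
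$a,b\in A$ with $ab=0$ there is a positive $e\in A$ with $ea=a$ and $eb=0$.

\begin{thm}\label{factorThm}
A noncommutative unital $C^*$-algebra with the And\^o property is an
$SAW^*$-algebra. If it acts faithfully on a separable Hilbert space, it is
an $AW^*$-algebra.

A unital $C^*$-algebra with trivial center that acts faithfully on a
separable Hilbert space has the And\^o property if and only if it is
isomorphic to a von Neumann factor.
\end{thm}

The obstruction to dilation is described in the next section. Dilations are
constructed in \S\ref{S:existence}, where Theorem \ref{mcThm} is proved, and
the exceptional algebra $c$ is treated in \S\ref{S:c}. Theorems \ref{sepThm}
and \ref{factorThm} are deduced in \S\ref{S:structure}. All inner products
are linear in the second variable.

\section{Forced moments}\label{S:moments}

In a dilation of a single map, all the moments
$E(\alpha^{n_1}(a_1)\cdots\alpha^{n_k}(a_k))$ are computed by a recursion on
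the exponents \cite[\S2]{Arv02}. With two maps the recursion already stalls
at $E(\alpha(a)\beta(b))$, since the exponents $(1,0)$ and $(0,1)$ are not
comparable. It does apply to comparable exponents: in any relaxed dilation
one has, for $a,b\in A$,
\begin{equation}\label{moments}
\begin{aligned}
E(\alpha(a)^*\alpha(b))&=\phi(a^*b),\\
E(\alpha(a)^*\alpha\beta(b))&=\phi(E(a^*\beta(b)))=\phi(a^*\psi(b)),\\
E(\alpha\beta(a)^*\alpha\beta(b))&=\phi\psi(a^*b),
\end{aligned}
\end{equation}
as well as the formulas obtained by exchanging $(\alpha,\phi)$ with
$(\beta,\psi)$. These can force $\alpha(a)$ and $\beta(b)$ to agree, as far
as $E$ can see, with expressions involving only $\alpha\beta(A)$. The mixed
moment is then determined after all, and there may be no element of $A$ that
meets the requirements on it.

For noncommutative $A$ we will force a mixed moment to be the sign of a given
self-adjoint element $h$. We first find a copy of $M_2$ out of the way of the
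part of the spectrum of $h$ near $0$.

\begin{lem}\label{roomLem}
Let $A$ be noncommutative and let $h=h^*\in A$. There are $0<\epsilon<1$, an
irreducible representation $\pi$, orthonormal vectors $\zeta_0,\zeta_1$ in
its space, and an element $0\leq r\leq 1$ of $A$, such that
$\pi(r)\zeta_0=0$, $\pi(r)\zeta_1=\zeta_1$, and
\[
f(h)r=0,\qquad \pi(f(h))\zeta_0=\pi(f(h))\zeta_1=0
\]
for every continuous $f$ that vanishes at $0$ and outside
$(-\epsilon,\epsilon)$.
\end{lem}

\begin{proof}
Suppose first that $\pi(h)\neq0$ for some irreducible $\pi$ of dimension at
least $2$. Take $\epsilon$ so small that the spectral subspace $L$ of
$\pi(h)$ for $\{|t|\geq2\epsilon\}$ is nonzero, and has dimension at least $2$
unless $\pi(h)$ has rank one. Choose orthonormal vectors with
$\zeta_1\in L$, and with $\zeta_0\in\ker\pi(h)$ in the rank one case and
$\zeta_0\in L$ otherwise. Kadison's transitivity theorem gives
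$0\leq b\leq1$ in $A$ with $\pi(b)\zeta_0=0$ and $\pi(b)\zeta_1=\zeta_1$. Put
$r=k(h)bk(h)$, where $k:\mathbb R\to[0,1]$ is continuous, is $0$ on
$[-\epsilon,\epsilon]$, and is $1$ on $\{|t|\geq2\epsilon\}$.

In the remaining case, every irreducible representation annihilates either
$h$ or the commutator ideal $J$ of $A$, so that $hJ=\{0\}$. Let $\pi$ be any
irreducible representation of dimension at least $2$. Its restriction to $J$
is irreducible, so for any orthonormal pair $\zeta_0,\zeta_1$ we can find $r$
in $J$ by transitivity.
\end{proof}

We say that $h$ has a {\it local unit} if $gh=h$ for some $0\leq g\leq1$ in
$A$. As usual, $h_\pm$ denote the positive and negative parts of $h$.

\begin{thm}\label{signThm}
Let $A$ be noncommutative and let $h=h^*\in A$ have a local unit. There is a
commuting pair of finite rank maps on $A$, unital if $A$ is unital, with the
following property. If the pair has a relaxed dilation, then there is a
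self-adjoint $m\in A$ with $mh_+=h_+$ and $mh_-=-h_-$.
\end{thm}

\begin{proof}
Take $\epsilon,\pi,\zeta_0,\zeta_1,r$ from Lemma \ref{roomLem}. Let
$\kappa:\mathbb R\to[0,1]$ be continuous, equal to $1$ near $0$ and to $0$
outside $(-\epsilon,\epsilon)$, and put $v=h\kappa(h)$. Then $\|v\|\leq1$,
$vr=0$ and $\pi(v)\zeta_0=\pi(v)\zeta_1=0$.

We need an element $0\leq w\leq1$ of $A$ with $wv=v$ and
$\pi(w)\zeta_0=\zeta_0$. If $A$ is unital we take $w=1$. Otherwise, let $g$
be a local unit for $h$, choose $0\leq b\leq1$ in $A$ such that $\pi(b)$
fixes $\zeta_0$ and $\pi(g)\zeta_0$, and take $w=1-(1-g)(1-b)(1-g)$. Now put
\[
u=w(1-v^2-r)^{1/2}\in A.
\]
Then $\pi(u)\zeta_0=\zeta_0$, $\pi(u)\zeta_1=0$, and
\begin{equation}\label{uy}
uy=yu=u^*y=(1-v^2)^{1/2}y,\qquad y\in C^*(v).
\end{equation}

Let $e_{ij}$, $i,j=0,1$, be the matrix units of $M_2$, let $\Delta$ be the
expectation of $M_2$ onto its diagonal, and define $q:A\to M_2$ by
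$q(a)_{ij}=\ip{\zeta_i}{\pi(a)\zeta_j}$. For $y=v$ and for $y=|v|$, define
$\theta_y:M_2\to A$ by
\[
\theta_y(x)=\begin{pmatrix}u^*&y\end{pmatrix}x\begin{pmatrix}u\\y\end{pmatrix}
+x_{11}r .
\]
This map is completely positive, and $\theta_y(1)=u^*u+v^2+r\leq1$, with
equality when $w=1$. One has $q\theta_y=\Delta$ and
$\theta_v\Delta=\theta_{|v|}\Delta$. Hence
\[
\phi=\theta_v\circ q,\qquad \psi=\theta_{|v|}\circ q
\]
form a commuting pair.

Suppose this pair has a relaxed dilation. By transitivity there is $s\in A$
such that the span of $\zeta_0,\zeta_1$ reduces $\pi(s)$ and $q(s)=e_{10}$.
Both $s$ and $r$ lie in the multiplicative domain of $q$, and $q(r)=e_{11}$.
So (\ref{moments}) gives
\begin{align*}
E(\alpha(s)^*\alpha(s))&=\theta_v(e_{00})=u^*u,\\
E(\alpha(s)^*\alpha\beta(r))&=\theta_v(e_{01})=u^*v,\\
E(\alpha\beta(r)^*\alpha\beta(r))&=\theta_v(e_{11})=v^2+r.
\end{align*}
Thus, for $k,l\in A$ and $D=\alpha(s)k-\alpha\beta(r)l$,
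\[
E(D^*D)=(uk-vl)^*(uk-vl)+l^*rl.
\]
By (\ref{uy}) and $rv=0$, this vanishes for $k=v^2$, $l=uv$. The same
formula holds for $\beta(s)k-\beta\alpha(r)l$ with $|v|$ in place of $v$, and
it vanishes for $k=|v|v$, $l=uv$. Since $\alpha\beta=\beta\alpha$, the
Schwarz inequality yields
\[
E(z\alpha(s))\,v^2=E(z\alpha\beta(r))\,uv=E(z\beta(s))\,|v|v,\qquad z\in B.
\]
Put $\mu=E(\beta(s)^*\alpha(s))\in A$. Taking $z=\beta(s)^*$ and then
$z=\alpha(s)^*$, we find
\[
\mu v^2=(1-v^2)|v|v,\qquad \mu^*|v|v=(1-v^2)v^2.
\]
So $m_1=\mu+|v|v$ satisfies $m_1v^2=|v|v$ and $m_1^*|v|v=v^2$. Multiplying on
the right by $v_\pm$ shows that $m_1\mp1$ and $m_1^*\mp1$ annihilate
$v_\pm^3$, and hence $v_\pm$. The real part $m_0$ of $m_1$ therefore satisfies
$m_0v_\pm=\pm v_\pm$.

Finally, $v_\pm=\kappa(h)h_\pm$, and the function
$\sigma(t)=(1-\kappa(t)^2)\operatorname{sgn}t$ is continuous. The element
$m=\kappa(h)m_0\kappa(h)+\sigma(h)$ has the required properties.
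\end{proof}

\begin{rem}
The simplest instance occurs on $c\oplus M_2$. Let $0<t_n<\pi/2$ tend to $0$.
Both maps act on $M_2$ as $\Delta$ and ignore the summand $c$ of their
argument. The $n$th coordinate in $c$ of their value is the vector state of
$M_2$ given by $(\cos t_n,(-1)^n\sin t_n)$ for $\phi$, and by
$(\cos t_n,\sin t_n)$ for $\psi$. The $n$th coordinate of $\mu$ is forced to
be $(-1)^n\cos^2t_n$, which does not converge.
\end{rem}

For commutative algebras we use a pair of Markov chains instead.

\begin{prop}\label{commProp}
Let $A=C_0(Y)$ be separable. If $Y$ is not discrete and $A\not\cong c$, then
there is a commuting pair on $A$, unital if $A$ is unital, with no relaxed
dilation.
\end{prop}

\begin{proof}
Let $Y^+$ be $Y$ if $Y$ is compact, and its one-point compactification
otherwise. A compact metrizable space with exactly one non-isolated point is
a convergent sequence. So $Y^+$ has distinct non-isolated points
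$\omega_0\in Y$ and $\omega_1$, and we take $\omega_1$ to be the point at
infinity if there is one. Choose sequences $x_n,x_n'\to\omega_0$ and
$y_n,y_n',z_n\to\omega_1$, all these points being distinct, and let $K$ be
the compact set consisting of the sequences and their two limits.

Identifying points with unit masses, define Markov kernels $P,Q$ on $K$ by
\[
\begin{array}{c|c|c}
t&P(t,\cdot)&Q(t,\cdot)\\ \hline
x_n&\frac12(x_{n+1}+y_n)&\frac12(x_{n+1}+z_n)\\[2pt]
y_n&\omega_1&\frac12(y_{n+1}+\omega_1)\\[2pt]
z_n&\frac12(z_{n+1}+\omega_1)&\omega_1\\[2pt]
x_n'&\frac12(x_{n+1}'+y_n')&\frac12(x_{n+1}'+y_n')\\[2pt]
\omega_0&\frac12(\omega_0+\omega_1)&\frac12(\omega_0+\omega_1)\\[2pt]
y_n',\ \omega_1&\omega_1&\omega_1
\end{array}
\]
They are weak$^*$ continuous in $t$, so they act on $C(K)$. They also commute.
Indeed, in either order two steps lead from $x_n$ to
$\frac14(x_{n+2}+y_{n+1}+z_{n+1}+\omega_1)$, and from $y_n$ or $z_n$ to
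$\omega_1$; the remaining points form an invariant set on which $P=Q$.

Let $\rho:C(Y^+)\to C(K)$ be restriction. By the Borsuk--Dugundji theorem
\cite{Dug51}, $\rho$ has a unital positive linear right inverse $j$. The maps
$jP\rho$ and $jQ\rho$ commute and preserve the value at $\omega_1$, so they
restrict to a commuting pair $(\phi,\psi)$ on $A$.

Suppose there is a relaxed dilation. Let $\chi\in A$ be real, equal to $1$
at $x_n,x_n',\omega_0$ and to $0$ on the rest of $K$. For real $d\in A$ and
$t\in K$, (\ref{moments}) gives
\[
E\big((\alpha(\chi)-\alpha\beta(d))^2\big)(t)
=\sum_{t',t''}P(t,t')Q(t',t'')\big(\chi(t')-d(t'')\big)^2.
\]
There is a similar formula for $\beta(\chi)-\beta\alpha(d')$, with $P$ and
$Q$ exchanged. Whenever both expressions vanish at $t$, the Schwarz
inequality shows that $\mu=E(\alpha(\chi)\beta(\chi))$ satisfies
$\mu(t)=PQ(dd')(t)$.

For $t=x_n$, they vanish when $d$ and $d'$ restrict on $K$ to the indicator
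functions of $\{x_{n+2},z_{n+1}\}$ and $\{x_{n+2},y_{n+1}\}$ respectively.
Hence $\mu(x_n)=\frac14$. For $t=x_n'$, they vanish when both restrict to the
indicator function of $\{x_{n+2}',y_{n+1}'\}$. Hence $\mu(x_n')=\frac12$.
This contradicts the continuity of $\mu$ at $\omega_0$.
\end{proof}

\section{Existence of dilations}\label{S:existence}

We first reduce the existence problem to the case of unital maps. The
approximate unit argument in the following proof comes from
\cite[Proposition 5.3]{Arv02}.

\begin{lem}\label{idealLem}
Let $A$ be a closed ideal of a $C^*$-algebra $C$, invariant under a commuting
pair $(\phi,\psi)$ on $C$. If the pair has a dilation, then so does its
restriction to $A$.
\end{lem}

\begin{proof}
Let $(B,\alpha,\beta,p)$ be a dilation, with $pBp=C$. Let $B_0$ be the
$C^*$-algebra generated by the elements $y=\alpha^m\beta^n(a)$, where
$a\in A$ and $m,n\geq0$. It is invariant under $\alpha$ and $\beta$. If
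$e_\lambda$ is an approximate unit for $A$, then since
$E(y^*y)=\phi^m\psi^n(a^*a)\in A$ we have
\[
\|yp-ye_\lambda\|^2=\|(1-e_\lambda)E(y^*y)(1-e_\lambda)\|\to0.
\]
Hence $xp=\lim xe_\lambda$ in norm for every $x\in B_0$. It follows that $p$
multiplies $B_0$, and that $pxp=\lim E(x)e_\lambda\in A$. So $pB_0p=A$, and
$B_0$ carries the required dilation.
\end{proof}

For unital $A$, a commuting pair extends to a commuting pair of unital maps
on the unitization $A\oplus\C$. Thus $A$ has the And\^o property as soon as
all unital commuting pairs on $A\oplus\C$ have dilations.

For the rest of this section $A$ is unital. We work in the category of right
Hilbert $A$-modules and adjointable maps, and we identify $A$ with
$\cL(A)$. A {\it functor} will mean a functor from this category to itself
that is linear on maps and preserves adjoints. The following construction
adapts And\^o's device of correcting two one-variable dilations by a
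unitary. It is important that $S$ and $T$ need not be tensor product
functors.

\begin{thm}\label{functorThm}
Let $S,T$ be functors, let $\xi:A\to SA$ and $\eta:A\to TA$ be adjointable
isometries, and let $u_M:STM\to TSM$ be a family of unitaries such that
\begin{enumerate}
\item[(i)] $u_N\,ST(t)=TS(t)\,u_M$ for every adjointable $t:M\to N$;
\item[(ii)] $u_A\,S(\eta)\xi=T(\xi)\eta$.
\end{enumerate}
Then $\phi(a)=\xi^*S(a)\xi$ and $\psi(a)=\eta^*T(a)\eta$ define a commuting
pair that has a dilation.
\end{thm}

\begin{proof}
Put $V=ST$, $W=TS$, $K_n=V^nA$ and $L_n=W^nA$. Since $SW^n=V^nS$ and
$TV^n=W^nT$, we have isometries
\begin{align*}
r_n&=V^nS(\eta):SL_n\to K_{n+1},& j_n&=V^n(S(\eta)\xi):K_n\to K_{n+1},\\
s_n&=W^nT(\xi):TK_n\to L_{n+1},& k_n&=W^n(T(\xi)\eta):L_n\to L_{n+1}.
\end{align*}
Using $S(s_n)=V^{n+1}(\xi)$ and $T(r_n)=W^{n+1}(\eta)$, one sees that
\begin{equation}\label{rs}
r_{n+1}S(s_n)=j_{n+1},\qquad s_{n+1}T(r_n)=k_{n+1},
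\end{equation}
and that $S(k_n)=S(s_n)r_n$ and $T(j_n)=T(r_n)s_n$. Therefore
\begin{equation}\label{rk}
r_{n+1}S(k_n)=j_{n+1}r_n,\qquad s_{n+1}T(j_n)=k_{n+1}s_n.
\end{equation}

Define unitaries $U_n:K_n\to L_n$ recursively by $U_0=1$ and
\[
U_{n+1}=u_{L_n}V(U_n)=W(U_n)u_{K_n},
\]
the two expressions being equal by (i). We claim that
\begin{equation}\label{Uj}
U_{n+1}j_n=k_nU_n.
\end{equation}
For $n=0$ this is (ii). If it holds for $n$, then by (i)
\[
U_{n+2}j_{n+1}=u_{L_{n+1}}V(k_nU_n)=W(k_n)u_{L_n}V(U_n)=k_{n+1}U_{n+1}.
\]

Now consider the isometries
\[
a_n=r_nS(U_n):SK_n\to K_{n+1},\qquad b_n=U_{n+1}^*s_n:TK_n\to K_{n+1}.
\]
From (\ref{rk}) and (\ref{Uj}) we get
\begin{equation}\label{compat}
a_{n+1}S(j_n)=j_{n+1}a_n,\qquad b_{n+1}T(j_n)=j_{n+1}b_n,
\end{equation}
and from (\ref{rs}) and (\ref{Uj}) we get
\begin{equation}\label{comm}
\begin{aligned}
a_{n+1}S(b_n)&=j_{n+1},\\
b_{n+1}T(a_n)&=U_{n+2}^*k_{n+1}W(U_n)=j_{n+1}U_{n+1}^*W(U_n)
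=j_{n+1}u_{K_n}^*.
\end{aligned}
\end{equation}

Let $B$ be the inductive limit of the $C^*$-algebras $\cL(K_n)$ under the
embeddings $x\mapsto j_nxj_n^*$. By (\ref{compat}), the formulas
\[
\alpha(x)=a_nS(x)a_n^*,\qquad \beta(x)=b_nT(x)b_n^*,\qquad x\in\cL(K_n),
\]
define $*$-endomorphisms of $B$. They commute, since by (\ref{comm}) and (i)
\[
\beta\alpha(x)=j_{n+1}u_{K_n}^*W(x)u_{K_n}j_{n+1}^*
=j_{n+1}V(x)j_{n+1}^*=\alpha\beta(x).
\]

Let $p$ be the unit of $A=\cL(K_0)\subseteq B$. Put $\Omega_0=1$ and
$\Omega_{n+1}=j_n\Omega_n$. Then $pxp=\Omega_n^*x\Omega_n\in A$ for
$x\in\cL(K_n)$, so $pBp=A$. We have $a_0\xi=j_0$, and $b_0\eta=j_0$ by (ii).
Hence (\ref{compat}) gives, by induction,
\[
a_nS(\Omega_n)\xi=b_nT(\Omega_n)\eta=\Omega_{n+1}.
\]
Consequently $p\alpha(x)p=\xi^*S(\Omega_n^*x\Omega_n)\xi=\phi(pxp)$, and
likewise $p\beta(x)p=\psi(pxp)$. These identities also show that $\phi$ and
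$\psi$ commute.
\end{proof}

Suppose now that $A$ is monotone complete. We use the following theorem; see
\cite[Theorem 2.2]{Ham92}, \cite[Lemma 3.7]{Lin92} and \cite[\S4]{Fra95}.
{\it Every Hilbert $A$-module $M$ is a submodule of a self-dual Hilbert
$A$-module $\widehat M$, such that each bounded module map $M\to A$ is the
restriction of $\ip{x}{\cdot}$ for a unique $x\in\widehat M$.} In particular
$M^\perp=\{0\}$ in $\widehat M$. We also use the fact that a bounded module
map defined on a self-dual module is adjointable \cite{Pas73}. The next lemma
is a standard consequence.

\begin{lem}\label{extLem}
A bounded module map $t$ from $M$ to a self-dual module $N$ has a unique
bounded module extension $\hat t:\widehat M\to N$. If $t$ preserves inner
products, then $\hat t$ is an adjointable isometry.
\end{lem}

\begin{proof}
If a bounded module map on $\widehat M$ vanishes on $M$, its adjoint has range
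in $M^\perp=\{0\}$. This proves uniqueness. Define $t':N\to\widehat M$ by
$\ip{t'y}{x}=\ip{y}{tx}$, $x\in M$. It is a module map with closed graph, and
its adjoint $\hat t$ extends $t$. If $t$ preserves inner products and
$x\in M$, then $\hat t^*\hat tx-x\in M^\perp$. So $\hat t^*\hat t=1$ on $M$,
and hence on $\widehat M$.
\end{proof}

Let $\cG$ be a correspondence over $A$, that is, a Hilbert $A$-module with a
unital left action of $A$ by adjointable maps. Let $T_\cG M$ be the self-dual
completion of $M\otimes_A\cG$, and let $T_\cG(t)$ be the extension of
$t\otimes1$. By uniqueness of extensions and the triviality of
$(M\otimes_A\cG)^\perp$, this defines a functor $T_\cG$.

Without normality of the left actions, one cannot expect $T_\cG^2$ to be the
functor associated with $\cG\otimes_A\cG$ or its completion. We therefore
construct the unitary $u_M$ separately for each $M$.

\begin{proof}[Proof of Theorem \ref{mcThm}]
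Since $A\oplus\C$ is monotone complete, we may assume that $\phi$ and $\psi$
are unital. Let $\cE$ be the direct sum of their GNS correspondences
\cite{Pas73}. It contains vectors $\xi,\eta$ with
\[
\ip{\xi}{a\xi}=\phi(a),\qquad \ip{\eta}{a\eta}=\psi(a),\qquad
\ip{\xi}{a\eta}=0,\qquad a\in A.
\]
Let $\cG$ be the GNS correspondence of $\phi\psi=\psi\phi$, with cyclic vector
$\gamma$. Put $S=T=T_\cE$ and $R=T_\cG$. We regard $\xi$ as the isometry
$a\mapsto1\otimes\xi a$ from $A$ to $TA$, and similarly for $\eta$. Then
$\xi^*T(a)\xi=\phi(a)$ and $\eta^*T(a)\eta=\psi(a)$.

For a Hilbert module $M$, the elements $m\otimes\gamma a$ span a dense subspace
of $M\otimes_A\cG$. Define maps into $T^2M$ by
\[
v_M(m\otimes\gamma a)=(m\otimes\eta)\otimes\xi a,\qquad
w_M(m\otimes\gamma a)=(m\otimes\xi)\otimes\eta a.
\]
Both preserve inner products, because
\[
a^*\phi\psi(\ip{m}{m'})a'=\ip{m\otimes\gamma a}{m'\otimes\gamma a'}
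=a^*\psi\phi(\ip{m}{m'})a'.
\]
Their ranges are orthogonal since $\ip{\xi}{A\eta}=\{0\}$. By Lemma
\ref{extLem} they extend to adjointable isometries $v_M,w_M:RM\to T^2M$, and
$w_M^*v_M=0$. Thus $d_M=(v_M-w_M)/\sqrt2$ is an isometry, and
\[
u_M=1-2d_Md_M^*
\]
is a unitary on $T^2M$ with $u_Mv_M=w_M$. Applying this to the vector
$1\otimes\gamma\in RA$ gives condition (ii) of Theorem \ref{functorThm}.

Let $t:M\to N$ be adjointable. The identity $T^2(t)d_M=d_NR(t)$ is clear on
elementary tensors, so it holds on $RM$ by Lemma \ref{extLem}. Applying it to
$t^*$ and taking adjoints, we get $d_N^*T^2(t)=R(t)d_M^*$. Hence
\[
T^2(t)d_Md_M^*=d_NR(t)d_M^*=d_Nd_N^*T^2(t),
\]
which is condition (i).
\end{proof}

\section{The algebra of convergent sequences}\label{S:c}

In this section $X=\N\cup\{\infty\}$ and $A=C(X)=c$. A Hilbert $A$-module $M$
is a space of sections $x\mapsto m(x)\in M_x$ of its Hilbert space fibers, and
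every vector of every fiber is attained. We call a section {\it null} if
$m(\infty)=0$ and $\|m(x)\|\to0$ as $x\to\infty$. The null sections are exactly
the elements of $M$ that vanish at $\infty$.

Orthogonal complements are not available over $c$. We use the following
substitute.

\begin{lem}\label{wittLem}
Let $M,N$ be Hilbert $c$-modules with separable fibers, and let $v_x\in M_x$,
$w_x\in N_x$, $x\in X$, satisfy $\|v_x\|=\|w_x\|$. Assume that
\begin{enumerate}
\item[(i)] $M_x$ and $N_x$ are both zero when $v_x=0$, and both infinite
dimensional otherwise;
\item[(ii)] $\ip{v_x}{m(x)}$ and $\ip{w_x}{n(x)}$ are continuous in $x$, for all
$m\in M$ and $n\in N$.
\end{enumerate}
Then there are unitaries $u_x:M_x\to N_x$, with $u_xv_x=w_x$, that together
carry $M$ onto $N$.
\end{lem}

\begin{proof}
By (i) there is, for each $x$, some unitary taking $v_x$ to $w_x$. If
$v_\infty=0$, then $M$ and $N$ consist of the null sections and any choice will
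do.

Assume $v_\infty\neq0$, and choose $u_\infty$ with $u_\infty v_\infty=w_\infty$.
Applying (ii) to a section with $m(\infty)=v_\infty$ shows that
$\liminf\|v_x\|\geq\|v_\infty\|>0$. Choose $m_i\in M$ and $n_i\in N$ such that
the $m_i(\infty)$ form an orthonormal basis of $M_\infty$ and
$n_i(\infty)=u_\infty m_i(\infty)$. As $x\to\infty$,
\begin{equation}\label{gram}
\ip{m_i(x)}{m_j(x)}-\ip{n_i(x)}{n_j(x)}\to0,\qquad
\ip{v_x}{m_i(x)}-\ip{w_x}{n_i(x)}\to0.
\end{equation}
Let $m_i'(x)$ and $n_i'(x)$ be the components of $m_i(x)$ and $n_i(x)$
orthogonal to $v_x$ and $w_x$. Since $\|v_x\|=\|w_x\|$ is eventually bounded
below, the first relation in (\ref{gram}) holds for $m_i',n_i'$ as well. So we
can let $k(x)$ tend to infinity so slowly that the Gram matrices
$\Gamma_x,\Lambda_x$ of $(m_i'(x))_{i\leq k(x)}$ and $(n_i'(x))_{i\leq k(x)}$
satisfy $\|\Gamma_x-\Lambda_x\|\to0$.

By polar decomposition, these two families are the images of the columns of
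$\Gamma_x^{1/2}$ and $\Lambda_x^{1/2}$ under isometries of $\C^{k(x)}$ into
$v_x^\perp$ and $w_x^\perp$. For large finite $x$ both spaces are separable and
infinite dimensional, so there is a unitary $u_x:v_x^\perp\to w_x^\perp$
carrying one isometry to the other. It satisfies
\[
\|u_xm_i'(x)-n_i'(x)\|\leq\|\Gamma_x^{1/2}-\Lambda_x^{1/2}\|
\leq\|\Gamma_x-\Lambda_x\|^{1/2},\qquad i\leq k(x).
\]
Extend it by $u_xv_x=w_x$. For the finitely many remaining $x$, take any
unitary with $u_xv_x=w_x$. By the second relation in (\ref{gram}), every
section $x\mapsto u_xm_i(x)-n_i(x)$ is null. The result follows, because $M$ is
the closed linear span of the $m_i$ and the null sections, and similarly for
$N$.
\end{proof}

\begin{thm}\label{cThm}
The algebra $c$ has the And\^o property.
\end{thm}

\begin{proof}
Since $c\oplus\C\cong c$, we may assume that $\phi$ and $\psi$ are unital. They
are given by stochastic matrices $P,Q$ on $X$, with
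$\phi(a)(x)=\sum_yP(x,y)a(y)$, and
\[
R(x,z):=\sum_{y\in X}P(x,y)Q(y,z)=\sum_{y\in X}Q(x,y)P(y,z).
\]
For $y\in\N$ the indicator function $1_y$ belongs to $A$, so $P(\cdot,y)$ and
$Q(\cdot,y)$ are continuous.

Fix a unit vector $h_0\in\ell^2$. Define Hilbert spaces $\cE_{xy}$ by putting
$\cE_{xy}=\{0\}$ if $P(x,y)=0$ and $\cE_{xy}=\ell^2$ otherwise, with one
exception: if $P(\infty,\infty)>0$, we put $\cE_{\infty\infty}=\C h_0$. Let
$\cE_x=\bigoplus_y\cE_{xy}$, and let $\cE$ be the closed $A$-module generated
by the following sections:
\begin{enumerate}
\item[(a)] the section $\xi(x)=(P(x,y)^{1/2}h_0)_{y\in X}$;
\item[(b)] for $y\in\N$ with $P(\infty,y)>0$ and $h\in\ell^2$, the section
$e_{y,h}$ whose value at $x$ is $h\in\cE_{xy}$, or $0$ at the finitely many
$x$ where $P(x,y)=0$;
\item[(c)] the null sections.
\end{enumerate}
Their inner products are continuous, so $\cE$ is a Hilbert $A$-module, and its
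fibers are the $\cE_x$. Let $a\in A$ act on $\cE_{xy}$ as the scalar $a(y)$.
For $y\in\N$, the section $1_y\xi$ is either null or equal to
$e_{y,h_0}P(\cdot,y)^{1/2}$. Since $1$ and the $1_y$ span a dense subspace of
$A$, this action preserves $\cE$. Thus $\cE$ is a correspondence, and
$\ip{\xi}{a\xi}=\phi(a)$. Construct $\cF$ and $\eta$ from $Q$ in the same way.

We will find a unitary bimodule map
\begin{equation}\label{flip}
u:\cF\otimes_A\cE\to\cE\otimes_A\cF,\qquad u(\eta\otimes\xi)=\xi\otimes\eta.
\end{equation}
Theorem \ref{functorThm} then applies to the functors $S=(\cdot)\otimes_A\cE$
and $T=(\cdot)\otimes_A\cF$, with the unitaries $1\otimes u$.

Put $M=\cF\otimes_A\cE$ and $g=\eta\otimes\xi$. The fibers of $M$ are
\[
M_x=\bigoplus_{z\in X}M_{xz},\qquad
M_{xz}=\bigoplus_{y\in X}\cF_{yz}\otimes\cE_{xy},
\]
where $f\otimes e$ has the value $(f(y)\otimes e(x)_y)_y$ at $x$. The left
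action of $a$ on $M_{xz}$ is the scalar $a(z)$. The component $g_{xz}$ of $g(x)$
has squared norm $R(x,z)$. For $(x,z)\neq(\infty,\infty)$, the space $M_{xz}$ is
zero if $R(x,z)=0$, and is infinite dimensional otherwise.

For $z\in\N$ put $M^z=1_zM$. It has fibers $M_{xz}$, and it contains the section
$x\mapsto g_{xz}$. Next, regard vectors $k\in\cF_{y\infty}$ with $y\in\N$ as
sections of $\cF$ supported at the point $y$. Let $M^\infty$ be the closed
submodule of $M$ generated by all such $k\otimes e$, $e\in\cE$, together with
the null sections having values in the spaces $M_{x\infty}$. Its fiber at
$x\in\N$ is $M_{x\infty}$, and its fiber at $\infty$ is
\[
M^\circ=\bigoplus_{y\in\N}\cF_{y\infty}\otimes\cE_{\infty y}.
\]
The component $g^\circ$ of $g_{\infty\infty}$ in $M^\circ$ satisfies
\begin{equation}\label{balance}
\|g^\circ\|^2=R(\infty,\infty)-P(\infty,\infty)Q(\infty,\infty).
\end{equation}
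The space $M^\circ$ is zero if this number vanishes, and is infinite dimensional
otherwise. The complement $M_{\infty\infty}\ominus M^\circ$ has dimension at most
one, and is spanned by $g_{\infty\infty}-g^\circ$.

We claim that $M$ is generated, as a right Hilbert module, by $g$ and the
submodules $M^z$, $z\in X$. These submodules generate all null sections of
$M$. It suffices to consider $f\otimes e$ with $f$ one of the generators of
$\cF$ and $e\in\cE$. If $f$ is of type (b), then $f\otimes e\in M^z$ for some
$z\in\N$. If $f$ is null, it is a limit of sums of vectors $k\in\cF_{yz}$ with
$y\in\N$ and $z\in X$, and each $k\otimes e$ lies in $M^z$. If $f=\eta$, we may
take $e$ to be a generator as well. Then $\eta\otimes e$ is $g$ in case (a). In
case (b) it is $(\eta1_y)\otimes e$, and $\eta1_y$ is null. In case (c) it is
itself null. This proves the claim.

Define $N=\cE\otimes_A\cF$, $g'=\xi\otimes\eta$, and the corresponding objects
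$N_{xz}$, $N^z$, $N^\circ$, $g'^{\circ}$, by exchanging $P$ and $Q$. The crucial
point is that the right side of (\ref{balance}), like $R$, is unchanged by this
exchange.

For $z\in\N$, apply Lemma \ref{wittLem} to $M^z,N^z$ with $v_x=g_{xz}$ and
$w_x=g'_{xz}$. For $z=\infty$, apply it to $M^\infty,N^\infty$ with
$v_x=g_{x\infty}$ and $w_x=g'_{x\infty}$ for $x\in\N$, and with
$v_\infty=g^\circ$, $w_\infty=g'^{\circ}$. Hypothesis (ii) holds in each case,
because $\ip{v_x}{m(x)}=\ip{g}{m}(x)$ for $m\in M^z$, and similarly for $N^z$.
Extend the resulting unitary $M^\circ\to N^\circ$ to $M_{\infty\infty}$ by sending
$g_{\infty\infty}-g^\circ$ to $g'_{\infty\infty}-g'^{\circ}$.

We now have unitaries $M_{xz}\to N_{xz}$ for all $x,z\in X$. Their direct sums
over $z$ respect the left action, take $g$ to $g'$, and carry each $M^z$ onto
$N^z$. By the claim they carry $M$ onto $N$, which gives (\ref{flip}).
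\end{proof}

\section{Algebras with the And\^o property}\label{S:structure}

We can now prove the two characterizations. We use the fact that a
$C^*$-algebra is isomorphic to an algebra of compact operators if and only if
no self-adjoint element has a nonzero accumulation point in its spectrum
\cite[4.7.20]{Dix77}. Such an algebra is a $c_0$-direct sum of algebras
$\mathcal K(H_i)$, and so is an ideal in its second dual.

\begin{proof}[Proof of Theorem \ref{sepThm}]
Let $(\phi,\psi)$ be a commuting pair on an algebra $A$ of compact operators.
The pair $(\phi^{**},\psi^{**})$ on $A^{**}$ has a dilation by Theorem
\ref{mcThm}. Hence $(\phi,\psi)$ has one by Lemma \ref{idealLem}. The algebra
$c$ is covered by Theorem \ref{cThm}.

Conversely, let $A$ be separable and of neither kind. If $A$ is commutative,
Proposition \ref{commProp} applies. If not, choose a self-adjoint $a\in A$ and
distinct nonzero points $\lambda_n$ of its spectrum converging to a point
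$\lambda\neq0$, with $\lambda_n\neq\lambda$. Let $\rho_n$ be a state of $A$
extending the character $f(a)\mapsto f(\lambda_n)$ of $C^*(a)$. Since $A$ is
separable, we may pass to a subsequence and assume that $\rho_n$ is weak$^*$
convergent.

Now choose a continuous real function $f$, vanishing near $0$, with
$f(\lambda_n)=(-1)^n/n$. The element $h=f(a)$ has a local unit. If the pair
associated with $h$ by Theorem \ref{signThm} had a relaxed dilation, there
would be $m\in A$ with $mh=|h|$. Since $h$ lies in the multiplicative domain of
$\rho_n$, this would give $\rho_n(m)=(-1)^n$, contradicting the convergence of
$\rho_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factorThm}]
Let $A$ be unital and noncommutative, with the And\^o property. Given positive
$a,b$ with $ab=0$, apply Theorem \ref{signThm} to $h=a-b$. The element
$e=(1+m)^2/4$ satisfies $ea=a$ and $eb=0$. So $A$ is an $SAW^*$-algebra.

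Suppose also that $A\subseteq\mathcal B(H)$ with $H$ separable. We must show
that the right annihilator $R$ of any subset $Z\subseteq A$ is generated by a
projection; compare \cite{Ped86}. Let $L\supseteq Z$ be the left annihilator of
$R$. By separability of $H$ there are sequences $x_n\in L$ and $y_n\in R$ of
contractions such that the spaces $x_n^*H$ have the same closed span as $L^*H$,
and the spaces $y_nH$ have the same closed span as $RH$. The positive elements
$a=\sum2^{-n}y_ny_n^*$ and $b=\sum2^{-n}x_n^*x_n$ are orthogonal. Choose
$e\geq0$ with $ea=a$ and $eb=0$. Then $ey=y$ for all $y\in R$, and $xe=0$ for
all $x\in L$. Hence $e\in R$, $e^2=e$, and $R=eA$. So $A$ is an $AW^*$-algebra.

For the last assertion, let $A\neq\C$ be unital with trivial center, acting
faithfully on a separable Hilbert space. If $A$ has the And\^o property, then it
is an $AW^*$-factor with a faithful state. Such a factor is monotone complete,
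by results of Wright \cite{Wri76} and of Christensen and Pedersen \cite{CP84};
see \cite[Proposition 5.10]{Aru26} for this formulation. By another theorem of
Wright, a monotone complete factor having a faithful representation on a
separable Hilbert space is isomorphic to a von Neumann algebra; see
\cite{SW13}. The converse follows from Theorem \ref{mcThm}.
\end{proof}

We remark that an $SAW^*$-algebra is never a $C^*$-tensor product of two
infinite dimensional $C^*$-algebras \cite{Gha15}. So
$\mathcal B(H)\otimes_{\min}\mathcal B(H)$ fails to have the And\^o property
when $H$ is infinite dimensional.

\subsection*{Concluding Remarks}
We close by placing these results among earlier ones. Dilations of a single
completely positive map of a $C^*$-algebra were constructed by Bhat
\cite{Bha99}, by Bhat and Skeide using Hilbert modules \cite{BS00}, and by
Arveson using free products \cite{Arv02}. Condition (\ref{equiv}) is the
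two-variable form of the equivariance axiom of \cite{Arv02}, and the dilations
of Definition \ref{dilDef} are called strong in \cite{SS23}.

Two commuting normal maps were dilated by Bhat on $\mathcal B(H)$
\cite{Bha98}, and by Solel on any von Neumann algebra \cite{Sol06}. Vernik
extended this to normal maps commuting according to an acyclic graph
\cite{Ver14}. Three commuting maps need not have a dilation \cite{ShSo09,SS23}.
Shalit and Skeide \cite{SS23} developed the multiparameter theory over general
unital $C^*$-algebras, and their existence theorem for two commuting maps is
again for von Neumann algebras. We know of no earlier counterexample for two
maps of a $C^*$-algebra.

For tensor product functors, Theorem \ref{functorThm} amounts to the known
passage from a product system over $\N^2$ to a dilation \cite{Sol06,SS23}. The
idea of enlarging the GNS correspondences to make room for an exchange unitary
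also appears in those papers. Working with functors is what allows us to
dispense with normality.

The classification is not complete outside the two classes we have treated.
We have no characterization of the nonseparable commutative algebras with the
And\^o property, and we do not know if a noncommutative unital $C^*$-algebra
with that property must be monotone complete.

\end{document}
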